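\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{booktabs,array,enumitem,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\er}{\operatorname{er}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\Pc}{\mathrm{P}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\RS}{\textup{\textsc{RushScheduling}}}

\title{A Short Proof that Tree Edge Ranking is P-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the recent theorem of Giliberti, Hajiaghayi, and Yun that tree edge ranking is P-complete under $\NC^1$ many-one reductions, even on trees of diameter at most six. Their proof uses the theory of critical rankings to reach an allocation problem, shows that a greedy procedure solves that problem, and then traces the procedure through selector and gate gadgets.

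Our proof replaces these steps by counting. It passes through a scheduling problem in which a job done exactly at its deadline needs a second time slot later. Each row of each gate's truth table receives a block of slots, and every block is forced to hold exactly as many tasks as it has slots. The hard trees are double stars glued at a leaf, and their size is quadratic rather than cubic in the size of the circuit. We also give a short proof of the product formula that extends the hardness to any constant additive error.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

An \emph{edge ranking} of a tree $T$ labels the edges with positive integers, called ranks, so that any two edges of the same rank have a higher-ranked edge between them. We write $\er(T)$ for the least $K\ge0$ such that the ranks $1,\ldots,K$ suffice. This parameter counts the stages needed to assemble a product in parallel~\cite{IRV91} and the edge queries needed to find a hidden vertex~\cite{OP06,Der08}.

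Iyer, Ratliff, and Vijayan~\cite{IRV91} approximated $\er(T)$ within a factor of two. An exact polynomial-time algorithm was found by de~la~Torre, Greenlaw, and Sch\"affer~\cite{dlTGS95}, and a linear-time one by Lam and Yue~\cite{LY01}.

\paragraph{Hardness of edge ranking.}
A subroutine of the algorithm in~\cite{dlTGS95} was proved $\Pc$-complete in the same paper, but the parallel complexity of the problem itself was left open~\cite[Problem~B.1.2]{GHR95}. Giliberti, Hajiaghayi, and Yun recently settled it.

\begin{theorem}[{\cite[Theorem~1.1]{GHY26}}]\label{thm:main}
The problem of deciding whether $\er(T)\le K$, for a tree $T$ and an integer $K\ge0$, is $\Pc$-complete under $\NC^1$ many-one reductions. This remains true when $T$ has diameter at most six.
\end{theorem}

Theirs is the only earlier proof we know of, and it has three layers. First, critical sets and their binary weights turn ranking into the problem of distributing powers of two among integer requirements. Second, an exchange argument shows that a greedy procedure solves this problem. Third, the run of that procedure is made to evaluate an alternating monotone circuit. The last layer uses two kinds of signals, four kinds of messages, an AND gadget, and a selector of twelve requirements that is followed for fifteen steps.

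\paragraph{A shorter proof.}
We prove Theorem~\ref{thm:main} without critical sets, weights, or a greedy procedure. One kind of block handles inputs, gates of every type, and arbitrary fan-out, and its analysis is an application of the pigeonhole principle. The whole reduction is in Sections~\ref{sec:tree} and~\ref{sec:circuit}. From the literature we need only membership in $\Pc$, the $\Pc$-completeness of circuit value, and basic $\NC^1$ arithmetic, all of which~\cite{GHY26} also takes as known. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lll@{}}
\toprule
 & \cite{GHY26} & This work\\
\midrule
Source circuits & alternating, monotone, fan-out $\le2$ & any gate types, any fan-out\\
Facts about rankings & critical sets, weights, dominance & a subtree has one highest edge\\
Gadgets & signals, messages, selector, AND gate & one block per truth-table row\\
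Correctness & prove greedy optimal, then trace it & count the tasks in a block\\
Tree size for $m$ gates & $O(m^3)$ & $O(m^2)$\\
\bottomrule
\end{tabular}
\caption{Two reductions from circuit value to edge ranking of trees of diameter at most six.}
\label{tab:compare}
\end{table}

Two ideas come from~\cite{GHY26}. One is to reduce through a numerical problem, realized by branches that are built from stars and compete for ranks at a common root. Indeed, our scheduling problem is their allocation problem restricted to requirements that are sums of two powers of two. The other is that a shift by one step can decide whether a requirement disappears or leaves a remainder for later. What is new is the encoding of the circuit, which is tight enough for all solutions to be analyzed directly.

Section~\ref{sec:gap}, which is not needed for Theorem~\ref{thm:main}, also shortens the proof in~\cite{GHY26} that the hardness survives any constant additive error. Appendix~\ref{sec:related} covers other related work.

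\section{Technical overview}\label{sec:overview}

\paragraph{Ranks as time slots.}
Read the ranks $K,K-1,\ldots,1$ as time slots $1,2,\ldots,K$. A star with $a$ edges must use a rank of at least $a$, so it behaves like a job with a deadline. Now connect this star to the root through a second star with $b\le a$ edges. If the branch receives a rank above $a$, we put that rank on its root edge, where it shields the whole branch. If its highest rank is exactly $a$, that rank is spent on the first star, and the second star needs another rank of at least $b$. Thus a job done early takes one slot, whereas a job \emph{rushed} at its deadline also needs a later \emph{repair}, with a deadline of its own.

\paragraph{Testing a row of a truth table.}
Suppose that a block of five slots must hold two repairs and three jobs $j_1,j_2,j_3$, and that the jobs are due in slots $3,4,5$. If both repairs are due by slot $2$, all three jobs are rushed. If either repair can wait until slot $5$, all three jobs can be done early (Figure~\ref{fig:block}). So the block tests a conjunction, and the repairs of its jobs carry the outcome to as many later blocks as we wish.

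\begin{figure}[htbp]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{r|c|c|c|c|c|l}
\multicolumn{1}{r}{slot}&\multicolumn{1}{c}{$1$}&\multicolumn{1}{c}{$2$}&\multicolumn{1}{c}{$3$}&\multicolumn{1}{c}{$4$}&\multicolumn{1}{c}{$5$}&\\
\cline{2-6}
both inputs agree & $\bullet$ & $\bullet$ & $j_1$ & $j_2$ & $j_3$ & all jobs rushed\\
\cline{2-6}
one input agrees & $\bullet$ & $j_1$ & $j_2$ & $j_3$ & $\circ$ & no job rushed\\
\cline{2-6}
no input agrees & $j_1$ & $j_2$ & $j_3$ & $\circ$ & $\circ$ & no job rushed\\
\cline{2-6}
\end{tabular}
\caption{The block of one truth-table row. An input that agrees with the row causes a repair $\bullet$ due by slot $2$. An input that disagrees causes a repair $\circ$ due by slot $5$.}
\label{fig:block}
\end{figure}

We make one such block for each row of each gate's truth table, to test whether the inputs of the gate match that row. Exactly one row of each gate passes its test. Hence each block receives exactly one repair per input wire, whatever values the wires carry. The values affect when these repairs are due, but never how many there are. Every block is therefore exactly full, and the blocks can be analyzed one at a time.

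\section{Preliminaries}\label{sec:prelim}

\subsection{Tree edge ranking basics}

A \emph{subtree} is any connected subgraph of a tree. Given a ranking and a subtree $S$ with at least one edge, let $\tp(S)$ be the largest rank in $S$.

\begin{proposition}\label{prop:top}
In any ranking, exactly one edge of $S$ has rank $\tp(S)$. Moreover,
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item a star $S$ with $a\ge1$ edges has $\tp(S)\ge a$;
\item edge-disjoint subtrees $S,S'$ with a common vertex have $\tp(S)\ne\tp(S')$.
\end{enumerate}
\end{proposition}
\begin{proof}
The path between two edges of rank $\tp(S)$ would lie in $S$, so it could contain no higher rank. For (a), adjacent edges have distinct ranks. For (b), apply the first statement to $S\cup S'$.
\end{proof}

\subsection{Complexity preliminaries}\label{sec:complexity}

\paragraph{Reductions.}
An $\NC^1$ many-one reduction is one computed by logspace-uniform circuits of bounded fan-in, polynomial size, and logarithmic depth. Such circuits are closed under composition. They can look up table entries, add, subtract and compare integers, and count the ones in a string~\cite{Coo85}.

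\paragraph{Circuit value.}
A circuit is a list of $m$ gates, one of which is the \emph{output}. A gate $g$ has a \emph{fan-in} $k\in\{0,1,2\}$, a function $\varphi_g\colon\{0,1\}^k\to\{0,1\}$, and $k$ ordered input wires, each coming from an earlier gate. Gates of fan-in $0$ are constants and represent the assigned input bits. The circuit value problem (CVP) asks whether the output evaluates to $1$. In this topologically ordered form, it is $\Pc$-complete under $\NC^1$ many-one reductions; see~\cite{Lad75} and~\cite[Theorem~6.2.1]{GHR95}.

\section{P-completeness of tree edge ranking}\label{sec:hardness}

The value $\er(T)$ is computable in polynomial time~\cite{dlTGS95}, so Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:reduction}
From a circuit $C$ with $m$ gates, one can compute in $\NC^1$ an integer $K\ge0$ and a rooted tree $T$ such that $\er(T)\le K$ if and only if $C$ evaluates to $1$. The tree has $O(m^2)$ vertices, all within distance three of the root.
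\end{theorem}

The reduction passes through the following problem.

\begin{definition}[\RS]\label{def:rs}
An instance consists of slots $1,\ldots,K$ and a set of jobs. Each job $j$ has a \emph{deadline} $s_j$ and a \emph{repair deadline} $t_j$, where $1\le s_j\le t_j\le K$. A \emph{schedule} places each job $j$ in a slot of $[1,s_j]$. If that slot is $s_j$, then $j$ is \emph{rushed}, and the schedule must also place a \emph{repair} of $j$ in a slot of $(s_j,t_j]$. Jobs and repairs are called \emph{tasks}, and no two tasks may share a slot. The question is whether a schedule exists.
\end{definition}

\paragraph{Roadmap.}
Section~\ref{sec:tree} turns jobs into a tree, and Section~\ref{sec:circuit} turns a circuit into jobs and completes the proof of Theorem~\ref{thm:reduction}. Section~\ref{sec:gap} treats constant additive gaps.

\subsection{RushScheduling to Tree Edge Ranking}\label{sec:tree}

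Given an instance of \RS{}, put
\[
 a_j=K+1-s_j,\qquad b_j=K+1-t_j,\qquad\text{so that}\quad 1\le b_j\le a_j\le K.
\]
The tree $T$ has a root $r$ and one branch $B_j$ for each job $j$. The branch consists of two \emph{spine edges} $ru_j$ and $u_jv_j$, together with \emph{pendant edges} to new leaves: $b_j-1$ at $u_j$ and $a_j-1$ at $v_j$ (Figure~\ref{fig:branch}). The $a_j$ edges at $v_j$ form the \emph{outer star} $O_j$. The other $b_j$ edges of $B_j$ form the \emph{inner star} $I_j$, which contains $r$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[vtx/.style={circle,fill=black,inner sep=1.4pt},
  lab/.style={font=\small,fill=white,inner sep=1.5pt}]
\node[vtx,label=above:{$r$}] (r) at (0,0) {};
\node[vtx,label=above:{$u_j$}] (u) at (2.6,0) {};
\node[vtx,label=above:{$v_j$}] (v) at (6,0) {};
\draw (r) -- node[above,font=\small]{$c_j$} (u);
\draw[line width=1.5pt] (u) -- node[above,font=\small]{$a_j=4$} (v);
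\foreach \x/\n in {2.0/1,3.2/2}
  {\node[vtx] (p) at (\x,-1.4) {}; \draw (u) -- node[lab,pos=.6]{$\n$} (p);}
\foreach \x/\n in {5/1,6/2,7/3}
  {\node[vtx] (p) at (\x,-1.4) {}; \draw[line width=1.5pt] (v) -- node[lab,pos=.6]{$\n$} (p);}
\end{tikzpicture}
\caption{The branch $B_j$ for $a_j=4$ and $b_j=3$, with the ranks assigned in Lemma~\ref{lem:tree}. The outer star is drawn thick and the inner star thin.}
\label{fig:branch}
\end{figure}

\begin{lemma}\label{lem:tree}
The instance has a schedule if and only if $\er(T)\le K$.
\end{lemma}
\begin{proof}
\emph{From a ranking to a schedule.}
Take a ranking with ranks at most $K$, and place job $j$ in slot $K+1-\tp(B_j)$. This meets its deadline, since $\tp(B_j)\ge\tp(O_j)\ge a_j$. If $j$ is rushed, both inequalities are equalities. The stars $I_j$ and $O_j$ share $u_j$, so Proposition~\ref{prop:top} then gives $b_j\le\tp(I_j)<a_j$, and we place the repair in slot $K+1-\tp(I_j)\in(s_j,t_j]$. All branches and inner stars contain $r$, so by Proposition~\ref{prop:top}(b), tasks of different jobs receive different slots.

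\emph{From a schedule to a ranking.}
Let $K+1-c_j$ be the last slot used by job $j$ or its repair. Then $b_j\le c_j<a_j$ if $j$ is rushed, and $a_j<c_j\le K$ otherwise. Give rank $c_j$ to $ru_j$ and rank $a_j$ to $u_jv_j$. Give ranks $1,\ldots,b_j-1$ to the pendant edges at $u_j$, and ranks $1,\ldots,a_j-1$ to those at $v_j$.

Consider two edges of equal rank. The pendant edges at a vertex have distinct ranks, all lower than those of the spine edges at that vertex. So if one of the two edges is pendant, a spine edge next to it separates them. Otherwise both are spine edges, and they lie in different branches because $c_j\ne a_j$. If one of them is $u_jv_j$ for a job $j$ that is not rushed, the higher edge $ru_j$ separates them. No other case is possible: each remaining spine edge has rank $K+1-\tau$ for a slot $\tau$ used by its own job or that job's repair, and no slot is used twice.
\end{proof}

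\subsection{CVP to RushScheduling}\label{sec:circuit}

\begin{lemma}\label{lem:circuit}
For every circuit $C$, the instance $\mathcal S(C)$ defined below has a schedule if and only if $C$ evaluates to $1$.
\end{lemma}

\paragraph{Rows.}
A \emph{row} of a gate $g$ of fan-in $k$ is a pair $q=(g,x)$ with $x\in\{0,1\}^k$. Its \emph{value} is $\varphi_g(x)$, and we write $k_q=k$. A constant gate has a single row. We order the rows by gate, and lexicographically within a gate.

\paragraph{Jobs.}
Suppose that the $i$th input wire of $g$ comes from $g'$. For every row $p$ of $g'$ and every row $q=(g,x)$ of $g$, this wire contributes one job, which \emph{leaves} $p$ and \emph{enters} $q$. The job \emph{agrees} if the value of $p$ equals $x_i$. In addition, each row of the output gate with value $0$ has one \emph{alarm} job, which leaves that row and enters none.

\paragraph{Deadlines.}
Let $d_q$ be the number of jobs leaving $q$. In order, each row $q$ receives a \emph{block} of $k_q+d_q$ consecutive slots, and $K$ is the total number of slots.
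\begin{itemize}[nosep]
\item The deadlines of the $d_q$ jobs leaving $q$ are the last $d_q$ slots of the block of $q$, one each.
\item The repair deadline of a job entering $q$ is the $k_q$th slot of the block of $q$ if the job agrees, and the last slot of that block otherwise.
\item The repair deadline of an alarm is $K$.
\end{itemize}
Wires go from earlier gates to later ones, so $s_j\le t_j$ for every job. This defines $\mathcal S(C)$.

\begin{proof}[Proof of Lemma~\ref{lem:circuit}]
Call a row $(g,x)$ \emph{correct} if $x$ is the input that $g$ receives when $C$ is evaluated. Each gate has exactly one correct row, whose value is the value of the gate. Call a job \emph{live} if it leaves a correct row. Then some alarm is live if and only if $C$ evaluates to $0$. Also, each input wire of a gate contributes exactly one live job to each row of that gate, so for every row $q$,
\begin{equation}\label{eq:key}
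 \text{exactly $k_q$ live jobs enter $q$, and they all agree if and only if $q$ is correct.}
\end{equation}
The \emph{load} of $q$ consists of the $d_q$ jobs leaving $q$ and the repairs of the $k_q$ live jobs entering $q$. Different rows have disjoint loads, and each load has as many tasks as its block has slots.

\emph{Suppose that $C$ evaluates to $1$.}
Fill the block of each row $q$ with its load in the following order: the repairs of agreeing jobs, then the jobs leaving $q$ by increasing deadline, then the other repairs. Every repair meets its deadline and comes in a later block than its job. By~\eqref{eq:key}, the jobs leaving $q$ are exactly at their deadlines if $q$ is correct, and strictly earlier otherwise. Thus the rushed jobs are exactly the live jobs. None of them is an alarm, so each enters some row and has its repair placed. We have a schedule.

\emph{Suppose that a schedule exists.}
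We show by induction along the rows that the block of $q$ is filled by the load of $q$, and that if $q$ is correct, then all jobs leaving $q$ are rushed.

The live jobs entering $q$ leave earlier correct rows, so they are rushed. Hence the whole load of $q$ occurs in the schedule. These $k_q+d_q$ tasks are all due by the end of the block of $q$, and the earlier blocks are filled by other loads. They therefore fill the block of $q$. If $q$ is correct, then by~\eqref{eq:key} its $k_q$ repairs must occupy the first $k_q$ slots. The jobs leaving $q$ then occupy the last $d_q$ slots, which are also their $d_q$ deadlines. As none of them is late, none is early. This completes the induction.

The loads thus fill all $K$ slots, and every live job is rushed. The repair of an alarm belongs to no load, so there is no slot for it. Hence no alarm is live, and $C$ evaluates to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
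Output the number $K$ of slots of $\mathcal S(C)$ and the tree $T$ built from $\mathcal S(C)$. Lemmas~\ref{lem:tree} and~\ref{lem:circuit} give the equivalence, and every vertex is within distance three of $r$. There are at most $4m$ rows and at most $16\cdot2m+4$ jobs. Hence $K=O(m)$, and $T$ has $1+\sum_j(a_j+b_j)=O(m^2)$ vertices.

For the $\NC^1$ bound, name each job by its wire and its two rows, or by its row if it is an alarm. Name the slots of the block of $q$ by $(q,0,i)$ for $1\le i\le k_q$ and by $(q,1,j)$ for the jobs $j$ leaving $q$, so that the slots are in lexicographic order. These names have $O(\log m)$ bits. Looking up $O(1)$ gates tells us whether a string is a name and whether a job agrees. Each of $K$, $s_j$, and $t_j$ is then the number of slot names up to a given point in the order. Next, name the nonroot vertices of $B_j$ by $(j,i)$ for $1\le i\le a_j+b_j$, listing $u_j$, then $v_j$, then the leaves at $u_j$, and then those at $v_j$. Comparing $i$ with $1$ and $b_j+1$ identifies the parent of $(j,i)$, and one more count numbers the vertices consecutively. This is a constant number of parallel rounds of the operations in Section~\ref{sec:complexity}.
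\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Constant additive gaps}\label{sec:gap}

The following extension, and the idea of deriving it from a product formula, are also due to~\cite{GHY26}. They prove the formula through an identity between critical weights. We prove it by deleting the highest edge.

\begin{theorem}[\cite{GHY26}]\label{thm:gap}
For each fixed integer $\ell\ge1$, it is $\Pc$-hard under $\NC^1$ many-one reductions to distinguish $\er(T)\le K$ from $\er(T)\ge K+\ell$, even on trees of diameter at most $6\ell$.
\end{theorem}

\begin{lemma}\label{lem:product}
Let a tree $G$ be the union of a subtree $T$ and pairwise vertex-disjoint subtrees $S_v\ni v$, one for each $v\in V(T)$. If $\er(S_v)\ge h$ for all $v$, then $\er(G)\ge\er(T)+h$.
\end{lemma}
\begin{proof}
We use induction on $|V(T)|$; the case of one vertex is trivial. Let $f$ be the unique highest edge in an optimal ranking of $G$. Every subtree $G'$ avoiding $f$ has $\er(G')\le\er(G)-1$. If $f$ lies in $T$, put $e=f$. Otherwise $f$ lies in some $S_v$, and we let $e=vw$ be any edge of $T$ at $v$.

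Let $T'$ be either component of $T-e$, and take the trees $S_x$ for $x\in V(T')$. If one of them contains $f$, it is $S_v$, and we replace it by $S_w$ together with the edge $e$. The new tree contains $v$ and needs at least $h$ ranks. It is disjoint from the others because $w\notin V(T')$. The union of $T'$ and these trees avoids $f$, so induction gives $\er(T')+h\le\er(G)-1$. Ranking $e$ above both components of $T-e$ now shows that $\er(T)\le\er(G)-h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The \emph{rooted product} $T\odot S$ hangs a copy of the rooted tree $S$ by its root from each vertex of $T$~\cite{GM78}. It satisfies $\er(T\odot S)=\er(T)+\er(S)$. The lower bound is Lemma~\ref{lem:product}. For the upper bound, rank the copies optimally and add $\er(S)$ to the ranks in an optimal ranking of $T$.

Take $(T,K)$ from Theorem~\ref{thm:reduction}, and set $T_1=T$ and $T_{i+1}=T_i\odot T$. Then $\er(T_\ell)=\ell\,\er(T)$ is at most $\ell K$ if the circuit evaluates to $1$, and at least $\ell K+\ell$ otherwise. The vertices of $T_\ell$ are the $\ell$-tuples of vertices of $T$. The parent of a tuple is found by replacing its last nonroot coordinate with that coordinate's parent. Hence $T_\ell$ is computable in $\NC^1$, and all its vertices are within distance $3\ell$ of the root.
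\end{proof}

\section*{AI Usage}
This paper was written by an AI system (Claude), working from~\cite{GHY26}. The proofs have not been checked by a proof assistant or by computer experiments.

\appendix
\section{Further related work}\label{sec:related}

\paragraph{Encodings of circuits.}
Giving separate representatives to both values of a gate is the double-rail technique that Goldschlager~\cite{Gol77} used for monotone circuit value. Making one object for each local assignment, and linking the objects according to their consistency, is familiar from the clique reduction of Feige et al.~\cite{FGLSS96}. Our rows are an instance of these devices. Their purpose here is to make the number of tasks in a block independent of the computation.

\paragraph{Allocation and scheduling.}
The greedy procedure analyzed in~\cite{GHY26} goes back to~\cite{dlTGS95,OP06}. Jobs with two deadlines also appear in an auxiliary problem of Elffers and de~Weerdt~\cite{EdW14}. There the jobs come in pairs, at least one job of each pair must meet its earlier deadline, and the problem is used to prove NP-hardness.

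\end{document}
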